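# Lagrangian Vanishing Polyhedra as Total Spines of Milnor Fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a holomorphic germ $f$ in any number of variables, we construct a smooth closed $(1,1)$-form, Kähler away from the origin, for which the trajectories of $-\nabla\log|f|$ that tend to the origin form a polyhedron. It meets every Milnor fiber in a Lagrangian polyhedron, of which that fiber is a regular neighborhood. For an isolated hypersurface singularity, each of these can be a bouquet of $\mu$ spheres. More generally, every Liouville skeleton of the Milnor fiber occurs. The main tool is an exact controllability theorem for Kähler parallel transport.

# 1. Introduction

## 1.1. Motivation

Let $f:(\mathbb C^{n+1},0)\to(\mathbb C,0)$ have an isolated critical point with Milnor number $\mu$, and let $F_t$ denote its fibers in a small ball. Milnor [M] proved that

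1. $F_0$ is the cone over its boundary, and
2. for small $t\ne0$, the fiber $F_t$ is homotopy equivalent to a bouquet of $\mu$ spheres of dimension $n$.

Thom asked for a geometric link between these facts. He wanted an $n$-dimensional polyhedron having $F_t$ as a regular neighborhood, and a map $F_t\to F_0$ that collapses exactly this polyhedron. Lê [Lê2] and Lê–Menegon [LM] constructed both by topological methods, over a sector of the base.

A'Campo [AC] proposed a symplectic construction that treats all fibers at once. One fixes a Kähler metric and follows the trajectories of $-\nabla\log|f|$, which realize parallel transport along rays. The *total spine* $S$ consists of the origin and the trajectories tending to it. The *spine* of $F_t$ is $S_t=S\cap F_t$. The collapsing map comes with the construction, but it is not clear that $S_t$ is a polyhedron.

Portilla Cuadrado and Sigurðsson [PS1] studied plane curves with a generic constant metric. They partitioned $S$ into finitely many smooth strata, and obtained a graph in a quotient of each Milnor fiber at radius zero. In [PS2] they used these graphs to study the integral variation map. In higher dimensions, there are results on individual trajectories of analytic gradients [Di] and on the Conley index [BG]. We know of no general result on the polyhedrality of $S$.

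We show that A'Campo's construction answers Thom's question in every dimension, provided that the metric is suitably chosen and may degenerate at the origin.

We allow a singular ambient space and non-isolated singularities. Let $(X,0)\subset(\mathbb C^N,0)$ be reduced and of pure dimension $n+1\ge2$. Let $f$ be a holomorphic germ with $f(0)=0$, not identically zero on any component of $X$. Put $X_0=X\cap f^{-1}(0)$, and assume that $X^*=X\setminus X_0$ is smooth.

A function $\Phi$ on a ball in $\mathbb C^N$ is *admissible* if it is $C^\infty$ on the ball and strictly plurisubharmonic off the origin. Its spines are taken with respect to the Kähler form $dd^c\Phi$ on $X^*$. A *Lagrangian polyhedron* is a compact triangulable set that is a finite union of isotropic submanifolds. In $F_t$, it has dimension at most $n$.

**Theorem A.** *There is an admissible $\Phi$ with the following properties, for all small $t\neq 0$.*

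1. *The total spine is homeomorphic to the cone over a compact polyhedron.*
2. *$S_t$ is a Lagrangian polyhedron, and $F_t$ is a regular neighborhood of it. In particular, $F_t$ is the mapping cylinder of a map $\partial F_t\to S_t$.*
3. *The pairs $(F_t,S_t)$ are all diffeomorphic. They form a trivial bundle over the complement of one ray.*
4. *The flow defines a continuous map $\rho_t:F_t\to X_0$ with $\rho_t^{-1}(0)=S_t$. If $X\setminus\{0\}$ is smooth and $f$ is a submersion there, then $\rho_t$ maps $F_t\setminus S_t$ symplectomorphically onto a punctured neighborhood of $0$ in $X_0$.*

In Milnor's setting, the bouquet itself can be the set that vanishes.

**Theorem B.** *If $X=\mathbb C^{n+1}$ and $f$ has an isolated critical point, then $\Phi$ in Theorem A can be chosen so that every $S_t$ is a bouquet of $\mu$ spheres of dimension $n$, smooth and Lagrangian away from their common point.*

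Both results rest on the fact that the spine can be prescribed.

**Theorem C.** *Let $W$ be any Liouville domain that is Liouville homotopic to the Milnor fiber, and let $L$ be its skeleton. There is an admissible $\Phi$ such that every pair $(F_t,S_t)$ is diffeomorphic to $(W,L)$, by a map that is conformally symplectic near $S_t$.*

It is known that a single Milnor fiber has a polyhedral Lagrangian skeleton [CE, GPS]. The new point is that such skeleta are exactly the vanishing sets of one Kähler gradient flow, over the whole punctured disk. This requires control of the flow all the way to the singular point, where the complex structure of the fibers degenerates.

## 1.2. Future work

Our form is degenerate at the origin. Theorem B is false for constant metrics (Example 6.2), and not every admissible metric has polyhedral spines (Example 6.3). We do not decide whether the spines of a generic constant metric are polyhedra in higher dimensions.

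## 1.3. Organization of the paper

In Section 2 we fix notation and define the sets that we will realize as spines. In Section 3 we show that a small change of Kähler potential produces any prescribed small change of parallel transport. In Section 4 we add up infinitely many such changes. In Section 5 we prove Theorems C, A and B, in this order. Section 6 contains examples.

# 2. General Setting

## 2.1. The gradient as a lift

We write $d^cu=-du\circ J$ and
$$p=|z|^2,\qquad \lambda=d^cp,\qquad \omega=d\lambda,\qquad \theta=\arg f,\qquad \sigma=\log(\eta/|f|),$$
where $\eta>0$ is chosen below. We work in a ball where $f|_{X^*}$ is a submersion. On each fiber of $f$, the Liouville field $Z$ of $\lambda$ is the gradient of $p$.

For an admissible $\Phi$, put $V=\nabla\sigma/\|\nabla\sigma\|^2$ on $X^*$. This field has the same trajectories as $-\nabla\log|f|$. We write $V_0$ for the field obtained from $\Phi=p$.

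**Lemma 2.1.**

1. *$V$ is the unique field tangent to the levels of $\theta$ such that $V\sigma=1$ and $\iota_Vdd^c\Phi$ vanishes on these levels. It does not change if we multiply $\Phi$ by a positive constant or add a function of $|f|$.*
2. *Where $\Phi=G(p)+C|f|^2$ with $G'>0$ and $G''\ge0$, we have $|Vp|\le|V_0p|$.*

*Proof.* We have $\iota_{\nabla\sigma}dd^c\Phi=d^c\sigma=-d\theta$, and $dd^c\Phi$ is nondegenerate on the fibers. This gives (1). For (2), the difference $V-V_0$ is tangent to the fibers, so
$$0=d(G'\lambda)(V,JZ)=G''\|Z\|^2\,Vp+G'\,(Vp-V_0p).$$
Hence $Vp=G'\,V_0p/(G'+G''\|Z\|^2)$. ∎

Fix a small $r>0$. We use two classical facts on $\{p\le30r\}$.

* Given $r'>0$, for all sufficiently small $t\ne0$ the function $p$ has no critical point on $X\cap f^{-1}(t)\cap\{r'\le p\le30r\}$. See [Lê1].
* There are $c,\gamma>0$ such that $\|d(f|_{X^*})\|\ge c|f|^{1-\gamma}$ for small $|f|$. This follows from Łojasiewicz's inequality on a resolution of $X$.

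By the second fact, $\|V\|=O(e^{-\gamma\sigma})$ wherever the metric is uniformly equivalent to the Euclidean one.

Put $r_j=20^{-j}r$. We can now choose $\eta$ and numbers $0=\ell_0<\ell_1<\cdots$ tending to infinity such that
$$Z\neq0\ \text{ on }\{\sigma\ge\ell_j,\ r_j\le p\le30r\},\qquad \int_{\ell_j}^\infty\sup|V_0p|\,d\sigma\le \frac{r_j}2. \tag{2.2}$$
The supremum is taken on each level of $\sigma$. We put $I_j=[\ell_j,\ell_{j+1}]$.

The Milnor fibers are $F_t=X\cap f^{-1}(t)\cap\{p\le20r\}$, for $0<|t|\le\eta$. The total spine is taken inside their union, with the origin added.

## 2.2. Liouville bundles and their cores

A hat denotes the completion of a Liouville domain, and $Z^a$ denotes the flow of $Z$ at time $a$. The *skeleton* is the union of the bounded trajectories of the Liouville field. A *Liouville isomorphism* is a diffeomorphism of completions that preserves the Liouville form up to a compactly supported exact form.

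We use the following consequence of the theorems of Gray and Moser [CE, Proposition 11.8]. In a smooth bundle of Liouville domains, every vector field on the base lifts to the completed bundle so that its flow consists of Liouville isomorphisms between fibers.

Let $E=X\cap\{|f|=\eta,\ p\le r\}$. It is a bundle of Liouville domains over the circle. Forms on such bundles are understood fiberwise.

**Definition 2.3.** A smooth family $(\lambda_\tau)_{\tau\ge0}$ of one-forms on $\widehat E$ is *tempered* if

1. the forms $\lambda_\tau-\lambda$ are exact and supported in one compact subset of $\operatorname{int}E$, and
2. for each $m$, the $C^m$ norm of the family on $E\times[0,\tau]$ is bounded by a polynomial in $\tau$.

Let $Z_\tau$ be the Liouville field of $\lambda_\tau$, and let $G_\tau$ be the flow of this time-dependent field, with $G_0=\mathrm{id}$. The *core* of the family is
$$K=\{x\in E: G_\tau(x)\in E\text{ for all }\tau\ge0\}.$$

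If the family does not depend on $\tau$, then $K$ is the union of the skeleta of the fibers. In general, Cartan's formula shows that $G_\tau^*\lambda-e^\tau\lambda$ is exact.

For $\sigma\ge0$, let $\widehat E_\sigma$ be the completion of the bundle $X\cap\{|f|=\eta e^{-\sigma},\ p\le30r\}$. By (2.2), $\widehat E_0=\widehat E$.

**Lemma 2.4.** *There are a smooth function $b(\sigma)$ and a smooth family of bundle diffeomorphisms $i_\sigma:\widehat E_\sigma\to\widehat E$, with $b(0)=0$ and $i_0=\mathrm{id}$, such that for $\sigma\in I_j$:*

1. *$i_\sigma^*\lambda-e^{b(\sigma)}\lambda$ is exact and supported in $\{p<2r_j\}$;*
2. *$i_\sigma^{-1}(E)\subset\{p<2r_j\}$.*

*Proof.* Choose a family of fiberwise Liouville isomorphisms $h_\sigma:\widehat E_\sigma\to\widehat E$ with $h_0=\mathrm{id}$. Put
$$i_\sigma=Z^{b(\sigma)-a(\sigma)}\circ h_\sigma\circ Z^{a(\sigma)}.$$
By (2.2), the backward flow of $Z$ moves any compact set into $\{p<2r_j\}$. Thus (1) holds if the smooth function $a$ is large enough. Then (2) holds if $b\geq0$ is large enough. Near $\sigma=0$ it holds for every $b\ge0$, so we may require $b(0)=0$. ∎

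# 3. Prescribing the Parallel Transport

A path of Kähler potentials defines a Moser isotopy. The curvature of the resulting connection is given by Poisson brackets [Se, Do]. On a compact Kähler manifold, Lempert deduced that the closure of its holonomy group contains all Hamiltonian diffeomorphisms [Lem, Lemma 2.3].

We need an exact statement, with estimates, for a varying fiber and all angles at once. We linearize around a loop with trivial holonomy and apply the Nash–Moser theorem. The first idea is Coron's return method [Cor], which Beauchard [Be] combined with the Nash–Moser theorem in another control problem.

## 3.1. Controls

Fix $j$ and put $q=p/r_j$. By (2.2), over an open interval $I'\supset I_j$ we can identify
$$X\cap\{\sigma\in I',\ q\le12\}\cong U\times I',$$
preserving $\sigma$, $\theta$, and also $q$ where $q\ge1$. Here $U$ is a compact bundle over the circle. For $1\le c\le12$, let $U_c=\{q\le c\}\subset U$. Let $\lambda^\sigma$ and $\omega^\sigma$ be the fiberwise forms on $U$ at level $\sigma$.

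Fix a smooth nondecreasing function $\chi:\mathbb R\to[0,1]$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$.

A *control* is a function $u\in C^\infty(U\times[0,1])$ with compact support in $U_9\times(0,1)$. We regard each $u_s=u(\cdot,s)$ as a function on $U\times I'$. Given parameters $\pi=(\sigma,w,\kappa)$, put
$$\Psi_s=(1-\kappa\chi(s))\,p+u_s .$$
Let $\alpha$ be the one-form on the levels of $\theta$ in $U\times[0,1]$ whose value at $(x,s)$ is the pullback of $d^c\Psi_s$ by $(x,s)\mapsto(x,\sigma+ws)$. The variable $s$ is held fixed when $d^c$ is applied. Thus $\alpha$ depends smoothly on $\pi$, including at $w=0$.

If $w$, $\kappa$ and $\|u\|_{C^2}$ are small, the kernel of $d\alpha$ is spanned by a field $\partial_s+Y_s$, where $Y_s$ is small and tangent to the fibers. Let $T_s$ be the flow of $Y_s$.

For $w>0$, this is the flow of $V$ for the potential
$$z\longmapsto\Psi_{s(z)}(z),\qquad s(z)=(\sigma(z)-\sigma)/w. \tag{3.1}$$
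Indeed, differentiating $s(z)$ adds only a multiple of $d^c\sigma=-d\theta$ to $\alpha$.

We call a fiber-preserving embedding $M:U_7\to U$ *$\pi$-exact* if $(1-\kappa)M^*\lambda^{\sigma+w}-\lambda^\sigma$ is exact on every fiber. By Cartan's formula, $T_1$ is $\pi$-exact. The next proposition is a local converse.

**Proposition 3.2.** *Given $\epsilon>0$, there are $d\in\mathbb N$, $c>0$ and constants $C_m$ with the following property. Let $\sigma\in I_j$ and $|w|,|\kappa|\le c$. Let $M$ be $\pi$-exact, with $\|M-\mathrm{id}\|_{C^d}\le c$. Then there is a control $u$ such that*

1. *$T_1=M$ on $U_4$;*
2. *$\|u\|_{C^2}\le\epsilon$ and $|Y_sq|\le1/2$;*
3. *$\|u\|_{C^m}\le C_m(1+\|M\|_{C^{m+d}})$ for every $m$.*

## 3.2. Proof of Proposition 3.2

We use the following form of the Nash–Moser theorem [H, Part III, Theorem 1.1.3]. Let $P$ be a smooth tame map on an open subset of a tame Fréchet space, with values in a tame Fréchet space. If $DP$ has a smooth tame family of right inverses, then $P$ has a smooth tame local right inverse through each point.

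The maps below are built from differential operators, integrals, compositions, inverses of embeddings and solutions of ordinary differential equations, on compact manifolds with boundary. These operations are smooth and tame.

By compactness of $I_j$, it suffices to work near one parameter $\pi^0=(\sigma^0,0,0)$.

**Step 1. A loop with trivial holonomy.** Let $y_1,\dots,y_{2N}$ be the real coordinates of $\mathbb C^N$, restricted to $U\times\{\sigma^0\}$. Let $\zeta$ be a cutoff that equals $1$ on $U_8$ and is supported in $U_9$.

Choose disjoint closed intervals $J_a\subset(0,1)$, for $1\le a\le 2N$. Choose functions $\beta_a$ supported in $J_a$, with $\beta_a'=1$ on a subinterval $J_a'$. For a small $\epsilon_1>0$, put
$$u^0=\epsilon_1\zeta\sum_a\beta_a(s)y_a .$$
At $(u^0,\pi^0)$ we have $Y_s=-\nabla^s(\partial_su^0_s)$, where $\nabla^s$ is the fiberwise gradient for $dd^c(p+u^0_s)$.

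On $J_a$, the field $Y_s$ is therefore $\beta_a'(s)$ times a field depending only on $\beta_a(s)$. The flow over $J_a$ depends only on the value of $\beta_a$, so it returns to the identity. Hence $T_1=\mathrm{id}$.

For small $\epsilon_1$, assertion (2) holds near $(u^0,\pi^0)$, and $T_s(U_7)\subset U_8$.

**Step 2. The first variation.** Let $(u,\pi)$ be near $(u^0,\pi^0)$, and vary $u$ in the direction of a control $v$. Dots denote derivatives in this direction. Put
$$\Xi_s=(dT_s)^{-1}\dot T_s,\qquad \mathcal T(x,s)=(T_sx,s).$$
The form $\mathcal T^*d\alpha$ is the pullback of $\omega^\sigma$ from $U$. Differentiating this identity shows that $\mathcal T^*\dot\alpha+\iota_{\Xi_s}\omega^\sigma$ is closed on each level of $\theta$.

Contract its differential with $\partial_s$ and integrate over $[0,1]$. Since $\Xi_0=0$ and $v$ vanishes near both ends, we obtain
$$\iota_{\Xi_1}\omega^\sigma=dH,\qquad H=\int_0^1\dot\alpha(\partial_s+Y_s)\circ T_s\,ds=\int_0^1(D_sv_s)\circ T_s\,ds. \tag{3.3}$$
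Here $D_s$ is the $U$-component of $-J(Y_s+w\partial_\sigma)$. When $w\ne0$, it need not be tangent to the fibers of $U$.

Choose functions $\gamma_a$ supported in $J_a'$, each with integral $1$. For functions $g_a$ supported in $\operatorname{int}U_7$, take
$$v_s=\sum_a\gamma_a(s)\,g_a\circ T_s^{-1}.$$
Then (3.3) becomes
$$H=\sum_aD^ag_a,\qquad D^a=\int_0^1\gamma_a(s)\,T_s^*D_s\,ds. \tag{3.4}$$
At $(u^0,\pi^0)$, the fields $D^a$ are tangent to the fibers, and they equal $\epsilon_1(J\nabla y_a+O(\epsilon_1))$ on $U_7$. The functions $y_a$ embed each fiber. We can therefore fix $\epsilon_1$ so small that the $D^a$ span the tangent spaces of the fibers of $U_7$ at this base point.

**Step 3. Solving the linear equation.** Given $H$ supported in $\operatorname{int}U_6$, we solve (3.4) on $U_6$.

Let $x\in U_6$. Every component of a fiber of $U_7$ meets the boundary. So there is an embedded arc in the fiber of $x$, inside $\operatorname{int}U_7$, that passes through $x$ and ends outside $U_6$.

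Choose fixed functions $c_a$ such that, at the base point, the arc is a trajectory of $D=\sum_a c_aD^a$. Flowing a small transversal disk $\Sigma\subset U$ along $D$ gives a box $\Sigma\times[0,1]\subset\operatorname{int}U_7$. We arrange that $x$ is an interior point of the box, and that $\Sigma\times[3/4,1]$ misses $U_6$. These properties persist for $(u,\pi)$ near the base point.

Suppose first that $H$ is supported in a small fixed neighborhood of $x$. In the box, solve the ordinary differential equation
$$Dg+\Big(\sum_aD^ac_a\Big)g=H,\qquad g|_\Sigma=0 .$$
Multiply $g$ by a fixed cutoff in the last coordinate, equal to $1$ on $[0,3/4]$ and to $0$ near $1$. The result has compact support in the interior of the box, and the functions $g_a=c_ag$ solve (3.4) on $U_6$.

A finite partition of unity gives the general case. The solution is linear in $H$, and smooth and tame in $(u,\pi,H)$.

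**Step 4. The nonlinear equation.** Let $R_\pi$ be the map $T_1$ for $u=0$. If $M$ is $\pi$-exact and close to the identity, then $R_\pi^{-1}M$ is an exact symplectic embedding for $\lambda^\sigma$, also close to the identity.

Apply Weinstein's neighborhood theorem to the diagonal, with parameters $(\theta,\sigma)$. Over $U_5$, the graph of $R_\pi^{-1}M$ becomes the graph of a fiberwise exact form $d\mathcal S(M)$. We normalize $\mathcal S(M)$ to have mean zero on each component of each fiber, for a fixed volume form. Such functions form a tame direct summand $\mathcal G$ of $C^\infty(U_5)$. If $\mathcal S(M)=\mathcal S(M')$, then $M=M'$ on $U_4$.

Let $\zeta_1(s)$ be a cutoff supported in $(0,1)$ and equal to $1$ on the intervals $J_a$. For $v\in C^\infty(U\times\mathbb R/\mathbb Z)$ near zero, define
$$P(v,\pi)=\big(\mathcal S(T_1),\pi\big)\in\mathcal G\times\mathbb R^3,\qquad\text{where } u=u^0+\zeta\zeta_1v .$$
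By Step 1, $P(0,\pi^0)=(0,\pi^0)$.

Let $\phi:U_{11/2}\to\operatorname{int}U_6$ send $y$ to the first component of the point of the graph that lies over $y$. It is an embedding close to the identity. By (3.3), the variation of the Lagrangian graph is $dH$. Thus the variation of $\mathcal S(T_1)$ is the projection of $\pm H\circ\phi$ to $\mathcal G$, with a sign fixed by the conventions for the chart.

To obtain a prescribed variation, extend it by a fixed tame extension operator to a function supported in $\operatorname{int}U_{11/2}$. Push this function forward by $\phi$ to obtain $\pm H$, and apply Step 3. The resulting $v$ is supported where $\zeta\zeta_1=1$. Since $DP$ is triangular with respect to $(v,\pi)$, this gives a smooth tame family of right inverses.

The Nash–Moser theorem now gives a smooth tame local right inverse of $P$. Apply it to $(\mathcal S(M),\pi)$. This proves (1), and its tame estimates give (3). ∎

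# 4. The Total Spine

**Theorem 4.1.** *Let $K\subset E$ be the core of a tempered family. There is an admissible $\Phi$ whose total spine satisfies*
$$S\cap\{|f|=\eta\}=K.$$
*The flow identifies $S$ with the cone over $K$, and assertion (4) of Theorem A holds. Outside $\{p\le12r,\ |f|\le\eta\}$, we have $\Phi=p+C|f|^2$ for a constant $C$.*

We will make the flow of $V$ agree with $i_\sigma^{-1}\circ G_\tau$ at a sequence of times, where $\tau$ grows very quickly with $\sigma$. The controls will have polynomial size in $\tau$. They enter the potential with a factor of order $e^{-\tau}$, which makes their sum smooth at the origin.

## 4.1. Stages and steps

We will choose integers $0=N_0<N_1<\cdots$. During *stage* $j$, the time $\tau$ runs through $[N_j,N_{j+1}]$, while $\sigma=\sigma(\tau)$ runs through $I_j$.

The curves $\tau\mapsto i_{\sigma(\tau)}^{-1}G_\tau(x)$ are the *model trajectories*. Their velocity is
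$$i_\sigma^*Z_\tau+\sigma'(\tau)\,\Theta,$$
where $\Theta=(\partial_\sigma i_\sigma^{-1})\circ i_\sigma$ does not depend on $\tau$. By Lemma 2.4, the first term equals $Z$ along $\{p=3r_j\}$, and $Zp>0$ there.

Hence there is $A_j>\max_{I_j}|b'|$ such that, whenever $0\le\sigma'\le1/A_j$,
$$\text{model trajectories in stage $j$ cross }\{p=3r_j\}\text{ only outwards.} \tag{4.2}$$

Put $\Lambda_j=2A_j(\ell_{j+1}-\ell_j)$, and require $N_{j+1}-N_j\ge\Lambda_j$. In stage $j$, define
$$\sigma(\tau)=\ell_j+c_j(\ell_{j+1}-\ell_j)\frac{\tau-N_j}{\tau-N_j+\Lambda_j},$$
where $c_j\in(1,2]$ is determined by $\sigma(N_{j+1})=\ell_{j+1}$. Then
$$\frac{(\ell_{j+1}-\ell_j)\Lambda_j}{(\tau+\Lambda_j)^2}\le\sigma'(\tau)\le\frac1{A_j}. \tag{4.3}$$

In stage $j$, divide each unit interval $[\nu,\nu+1]$ into $(\nu+2)^{a_j}$ equal *steps*, where $a_j$ is a large integer. List the steps of all stages in order as $[\tau_k,\tau_{k+1}]$, and let $j(k)$ be the stage of step $k$. Put
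$$\sigma_k=\sigma(\tau_k),\qquad w_k=\sigma_{k+1}-\sigma_k,\qquad \delta_k=e^{b(\sigma_k)-\tau_k},\qquad \kappa_k=1-\delta_{k+1}/\delta_k,$$
$$M_k=i_{\sigma_{k+1}}^{-1}\circ G_{\tau_{k+1}}\circ G_{\tau_k}^{-1}\circ i_{\sigma_k}.$$
Then $\delta_0=1$ and $\kappa_k>0$. Modulo exact forms, $M_k^*\lambda$ equals $(\delta_k/\delta_{k+1})\lambda$. So $M_k$ is $(\sigma_k,w_k,\kappa_k)$-exact.

For each stage, fix a linear operator that extends controls from $X\cap\{\sigma\in I_j\}$ to functions $\tilde u(z,s)$ on the ambient ball, supported in $\{p<10r_j\}$. It is obtained from a tubular retraction and a cutoff. Choose $\epsilon_j$ so that $\|u\|_{C^2}\le\epsilon_j$ forces the Levi form of $\tilde u(\cdot,s)$ to have norm at most $1/4$.

The $C^d$ norms of the fields $Z_\tau$ grow polynomially. So we can choose $a_j$, independently of the $N_i$, such that $\kappa_k\le1/2$ and Proposition 3.2 applies with $\epsilon=\epsilon_j$ to every step of stage $j$. Let $u_k$ be the resulting control for $M_k$.

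Call a quantity attached to step $k$ *moderate* if it is bounded by a polynomial in $\tau_k$ that may depend on $j(k)$, but not on the $N_i$. The following are moderate:

* the number of steps in the unit interval containing step $k$;
* $w_k^{-1}$, by (4.3);
* each $C^m$ norm of $M_k$, by temperedness and the variational equations, since the duration of a step times $\|Z_\tau\|_{C^1}$ is bounded;
* each $C^m$ norm of $\tilde u_k$, by Proposition 3.2(3).

If $Q_k$ is moderate, we can therefore make
$$\sum_{j(k)=j}\delta_kQ_k \tag{4.4}$$
as small as we like by taking $N_j$ large, whatever the later $N_i$ are. All conditions imposed below are lower bounds on the $N_j$ with $j\ge1$. There are finitely many for each $j$, so they can be met in order.

Our first requirement is $\delta_k\to0$. It gives $\sum_k\delta_k\kappa_k=1$. Next, choose $B_j$ with
$$i_{\ell_{j+1}}(\{p\le3r_j\})\subset Z^{B_j}(E),\qquad\text{and require}\qquad N_{j+1}\ge B_j+j. \tag{4.5}$$

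## 4.2. The potential

Choose smooth convex functions $m_j(p)$, constant for $p\le10r_j$ and equal to $p$ for $p\ge12r_j$. Put $s_k(z)=(\sigma(z)-\sigma_k)/w_k$, and extend $\tilde u_k$ by zero for $s\notin[0,1]$. Define
$$\Phi=p+C|f|^2+\sum_k\delta_k\Big(\kappa_k\,\chi(s_k)\big(m_{j(k)}(p)-p\big)+\tilde u_k(z,s_k)\Big). \tag{4.6}$$

**Lemma 4.7.** *If the $N_j$ and then $C$ are large enough, $\Phi$ is admissible.*

*Proof.* Each summand is smooth, because $s_k>1$ near $\{f=0\}$. Its $C^m$ norm is $\delta_k$ times a moderate quantity. By (4.4), we can make the sum of the $C^j$ norms over stage $j$ at most $2^{-j}$, for $j\geq1$. Each stage has finitely many steps, so the series converges in $C^\infty$.

Consider a point with $\sigma_k\le\sigma\le\sigma_{k+1}$. There we can write
$$\Phi=G(p,\sigma)+\delta_k\tilde u_k(z,s_k)+C|f|^2,$$
where $G$ is convex in $p$ and
$$\partial_pG=\sum_l\delta_l\kappa_l\big(1-\chi(s_l)+\chi(s_l)m_{j(l)}'(p)\big)\ \ge\ \sum_{l>k}\delta_l\kappa_l=\delta_{k+1}\ \ge\ \frac{\delta_k}2. \tag{4.8}$$
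With $\sigma$ held fixed, the first two terms of $\Phi$ therefore have Levi form at least $\delta_k|\xi|^2/4$ on a vector $\xi$.

Only step $k$ contributes derivatives in $\sigma$, and $\sigma$ is pluriharmonic. The remaining part of their Levi form is thus bounded by
$$\delta_kQ_k\big(|\xi|\,|\partial\sigma(\xi)|+|\partial\sigma(\xi)|^2\big),$$
with $Q_k$ moderate. Moreover, $|\partial\sigma(\xi)|=|df(\xi)|/2|f|$, and $|f|$ is bounded below in each stage. So the Levi form of $\Phi$ is at least
$$\tfrac18\delta_k|\xi|^2+(C-\delta_kQ_k')\,|df(\xi)|^2,$$
with $Q_k'$ moderate. By (4.4), we can arrange that $\delta_kQ'_k\le1$ outside stage $0$. We then take $C=\sup_k\delta_kQ_k'$.

Where $|f|\ge\eta$, the series vanishes. Near a point of $\{f=0\}\setminus\{0\}$, only finitely many summands are nonzero. There $\Phi=G(p)+C|f|^2$ with $G'>0$ and $G''\ge0$. In both cases $\Phi$ is strictly plurisubharmonic. ∎

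## 4.3. Proof of Theorem 4.1

We have $V=V_0$ on $\{p\ge12r\}$. By (2.2), a trajectory through any $F_t$ stays in $\{p\le21r\}$ and is defined for all $\sigma\ge0$. We make two observations about these trajectories.

*(a) During a stage.* In step $k$ of stage $j$, equation (4.8) gives $\partial_pG=\delta_k(1-\kappa_k\chi(s_k))$ on $\{p\le10r_j\}$. On this region of $X$, the function $\Phi$ is thus $\delta_k$ times the potential (3.1), plus a function of $|f|$. By Lemma 2.1(1) and Proposition 3.2, a trajectory that starts the step with $p\le4r_j$ is moved by exactly $M_k$.

Suppose that a trajectory ends the step with $p\le3r_j$. By Proposition 3.2(2), it started with $p\le4r_j$, so it was moved by $M_k$. By (4.2), it then started with $p\le3r_j$.

*(b) After a stage.* On $\{\sigma\ge\ell_{j+1},\ p\ge r_j\}$, all later summands vanish, since $12r_{j+1}<r_j$. So Lemma 2.1(2) applies there. By (2.2), a trajectory that ends stage $j$ with $p>3r_j$ stays in $\{p>2r_j\}$. One that ends it with $p\le3r_j$ stays in $\{p\le4r_j\}$.

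Let $x\in K$. By Lemma 2.4(2), its model trajectory has $p<2r_j$ throughout stage $j$. By (a) and induction, its true trajectory agrees with the model at every $\sigma_k$. By (b), it tends to the origin, uniformly in $x$.

Conversely, suppose that the trajectory of a point $x$ with $|f(x)|=\eta$ tends to the origin. By (b), it ends each stage $j$ with $p\le3r_j$. Applying (a) backwards through each stage, we see that it is moved by $M_k$ in every step. So it agrees with its model trajectory at every $\sigma_k$, and (4.5) gives
$$G_{N_{j+1}}(x)\in Z^{B_j}(E)\quad\text{for all }j .$$
If $G_\tau(x)\notin E$ for some $\tau$, then $G_{N_{j+1}}(x)=Z^{N_{j+1}-\tau}G_\tau(x)$ for large $j$. This point lies outside $Z^{B_j}(E)$ once $j\ge\tau$, a contradiction. Hence $x\in K$.

It follows that $S\setminus\{0\}\cong K\times[0,\infty)$. Since these trajectories converge uniformly, $S$ is the cone over $K$.

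We turn to the collapsing map. By (b), after stage $j$ each trajectory stays either in $\{p\le4r_j\}$ or in a region where $\|V\|\le C_je^{-\gamma\sigma}$. The flow therefore converges uniformly on $F_t$ to a continuous map $\rho_t$, with $\rho_t^{-1}(0)=S_t$.

Finally, suppose that $X\setminus\{0\}$ is smooth and $f$ is a submersion there. Then the symplectic connection is smooth across $X_0\setminus\{0\}$. Off $S_t$, the map $\rho_t$ is ordinary parallel transport, hence a symplectic embedding. Backward transport shows that its image contains $X_0\cap\{0<p\le19r\}$. ∎

# 5. The Vanishing Polyhedra

## 5.1. Concentrating the monodromy on one ray

*Proof of Theorem C.* Write $\lambda_W$ and $Y$ for the Liouville form and field of $\widehat W$. By Section 2.2, we can identify $\widehat E$, through fiberwise Liouville isomorphisms, with a mapping torus
$$\widehat W\times\mathbb R\,\big/\,\big((x,\theta+2\pi)\sim(\varphi(x),\theta)\big).$$
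Here $\varphi$ is a Liouville automorphism, which we may change by a compactly supported Hamiltonian isotopy.

Put $Y_1=\varphi^*Y$. This field has skeleton $L_1=\varphi^{-1}(L)$ and equals $Y$ outside a compact set. A field on $\widehat W\times[0,2\pi]$ descends to $\widehat E$ if it equals $Y$ near $\theta=0$ and $Y_1$ near $\theta=2\pi$.

We switch from $Y$ to $Y_1$ at a time that depends on the angle. Define
$$s(\theta)=\frac{e^{-1/(3\pi/2-\theta)}}{\theta-\pi}\quad\text{for }\pi<\theta<\frac{3\pi}2,\qquad s(\theta)=0\quad\text{for }\theta\ge\frac{3\pi}2.$$
Choose a smooth function $\beta$ with $\beta(y)=0$ for $y\le-1$ and $\beta(y)=y$ for $y\ge0$. For $\tau\ge0$, put
$$\Gamma_{\theta,\tau}=\begin{cases}Y^\tau,&0\le\theta\le\pi,\\ Y_1^{\beta(y)}\circ Y^{\tau-\beta(y)},\ \text{ where } y=\tau-s(\theta),&\pi<\theta\le2\pi.\end{cases}$$
This is smooth across $\theta=\pi$, because $s(\theta)\to\infty$ there. For $\theta>\pi$, its generator is
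$$\beta'(y)\,Y_1+(1-\beta'(y))\,\big(Y_1^{\beta(y)}\big)_*Y .$$

The generator equals $Y$ for $y\le-1$ and $Y_1$ for $y\ge0$, so it descends to $\widehat E$. It is the Liouville field of a form that differs from $\lambda_W$ by an exact form, supported in a fixed compact set.

It depends on $(\theta,\tau)$ only through $y$, and it varies only where $s(\theta)\le\tau+1$. Each derivative of $s$ is bounded by a polynomial in $s$. So the derivatives of the generator grow polynomially in $\tau$. After conjugating by a fixed large time of the flow of $Z$, the compact set lies in $\operatorname{int}E$. We thus obtain a tempered family.

For $\tau\ge s(\theta)$, we have $\Gamma_{\theta,\tau}=Y_1^{\tau-s(\theta)}\circ Y^{s(\theta)}$. Up to the bundle diffeomorphism $\Gamma_{\theta,0}$ and the conjugation, the core therefore has fibers
$$K_\theta=L\quad(0\le\theta\le\pi),\qquad K_\theta=Y^{-s(\theta)}(L_1)\quad(\pi<\theta\le2\pi). \tag{5.1}$$
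Apply Theorem 4.1 to this family.

For $|t|=\eta$, the spine $S_t$ is the image of $L$ under a conformally symplectic diffeomorphism of completions. This map carries $Y$ to $Z$ outside a compact set that is uniform in $\theta$. We may assume that the conjugation has also moved that set into $\operatorname{int}E$.

Then $F_t$ corresponds to a domain around $L$ whose boundary is transverse to $Y$. Sliding along trajectories away from $L$ gives $(F_t,S_t)\cong(W,L)$. For smaller $|t|$, use the flow of $V$, modified near $\{p=20r\}$ so as to be tangent to it. ∎

By (5.1), the pairs $(F_t,S_t)$ form a trivial bundle over the complement of the ray $\theta=\pi$.

**Remark 5.2.** The exceptional ray cannot be removed in general. A homeomorphism of a compact $n$-dimensional polyhedron has finite order on $H_n$, whereas the monodromy need not. For curves, this obstruction is pointed out in [PS1]. It prevents local triviality, but still allows all spines to have the same topological type.

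## 5.2. Triangulating the spine

We call a Weinstein domain *analytic* if the domain and its Liouville form are real analytic, and if near each zero the Liouville field is linear, diagonal and nondegenerate in analytic coordinates.

Every Weinstein domain is Liouville homotopic to an analytic one with the same handles [GPS, Section 7]. One attaches standard linear handles along analytic approximations of the attaching maps. The Milnor fiber is a Stein domain, so it has such a model $W$.

Below, *definable* refers to the structure $\mathbb R_{\mathrm{an,exp}}$, which is o-minimal [DM].

**Lemma 5.3.** *For an analytic Weinstein domain $W$, the set*
$$\{(x,\tau,x')\in W\times[0,\infty)\times W: x'=Y^\tau(x)\}$$
*is definable. The skeleton $L$ is a definable Lagrangian polyhedron, and $W$ is a regular neighborhood of it.*

*Proof.* Around each zero of $Y$, choose two nested boxes in linearizing coordinates. There is $T$ such that no trajectory stays for time $T$ in the part of $W$ outside the small boxes. Each passage from a small box to the exterior of its large box raises the Lyapunov function by a definite amount.

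Every trajectory segment in $W$ is therefore a concatenation of a bounded number of pieces, each of which lies in a large box or has duration at most $T$. Pieces of the first kind are described by exponentials. Pieces of the second kind are described by restricted analytic functions. This proves the first assertion.

Let $e(x)=e^{-\tau(x)}$, where $\tau(x)$ is the time at which $x$ reaches $\partial W$, and let $e=0$ on $L$. This function is continuous and definable, and $L=e^{-1}(0)$. By [Cos, Theorem 4.5], $W$ has a triangulation in which $e$ is affine on each simplex.

For small $c>0$, the set $\{e\le c\}$ is then a regular neighborhood of the full subcomplex $L$. The join segments make it the mapping cylinder of a map $\{e=c\}\to L$. The map $Y^{\log c}$ is a homeomorphism from $(W,L)$ onto $(\{e\le c\},L)$.

Finally, $L$ is the union of the stable manifolds of the zeros of $Y$, which are isotropic [CE, Lemma 11.13]. ∎

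*Proof of Theorem A.* Run the construction of Section 5.1 with an analytic Weinstein model $W$. Assertions (2), (3) and (4) follow from that section, Lemma 5.3 and Theorem 4.1.

For (1), we first arrange that $\varphi^{-1}$ is analytic near $L$. Write $(\varphi^{-1})^*\lambda_W=\lambda_W+dh$, and approximate $\varphi^{-1}$ and $h$ near $W$ by analytic maps. The error in this identity is a small analytic one-form, which Moser's argument removes by an analytic isotopy. The result is an analytic exact symplectic embedding close to $\varphi^{-1}$. It differs from $\varphi^{-1}$ by a small Hamiltonian isotopy, which we cut off.

Now $L_1$ and the map $\varphi:L_1\to L$ are definable. Apply Lemma 5.3 to a domain $Y^a(W)$ containing $L_1$. It shows that (5.1) is a definable subset of $Y^a(W)\times[0,2\pi]$. This subset is compact, because $Y^{-s}(L_1)$ enters every neighborhood of $L$ as $s\to\infty$.

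The core $K$ is obtained by gluing its two ends by $\varphi$. Such a quotient is definable, and hence triangulable [vdD, Chapters 8 and 10]. By Theorem 4.1, the total spine is the cone over $K$. ∎

## 5.3. The bouquet

The following lemma is a plurisubharmonic version of the handle decomposition of Milnor and Lê–Perron [M, LP]. We include a proof valid for every $n\ge1$.

**Lemma 5.4.** *The Milnor fiber of an isolated hypersurface singularity is Liouville homotopic to a Weinstein domain with one handle of index $0$, with $\mu$ handles of index $n$, and with no others.*

*Proof.* Let $l$ be a generic linear form, and let $\Gamma$ be the polar curve of $(l,f)$. We use the following facts [T].

* The curve $\Gamma$ is reduced and meets $X_0$ only at the origin.
* The restriction $f|_{l=0}$ has an isolated singularity.
* On each branch of $\Gamma$, the order of $f$ exceeds that of $l$. The differences of these orders add up to $\mu$.

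Consider the equation
$$dp+A\,d|l|^2=0,\qquad A\ge0. \tag{5.5}$$
It has no solution on $X_0\setminus\{0\}$ in a small ball $\{p\le R\}$. Otherwise, curve selection would give an analytic arc of solutions leaving the origin. Along this arc, $p$ has positive derivative and $|l|^2$ has nonnegative derivative, which contradicts (5.5). We also take $R$ so small that $X_0\cap\{l=0\}$ is transverse to all spheres about the origin in this ball.

For small $a\neq0$, the hypersurface $X'=\{f=al\}$ is smooth in the ball. It is Liouville homotopic to the Milnor fiber, since the smooth members of the family $\{f=al+t\}$ have a connected parameter set.

For small $a$, equation (5.5) has no solution on $X'\cap\{R/2\le p\le R\}$. To see this, take a limit of solutions as $a\to0$. If $l\ne0$ at the limit, it is a solution on $X_0$ or a point of $\Gamma\cap X_0$. If $l=0$ there, it contradicts the transversality above.

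Choose a smooth convex function $G$ on $[0,R)$ that equals $p$ for $p\le R/2$ and tends to infinity at $R$. For $A\geq0$, the functions
$$\psi_A=G(p)+A|l|^2$$
are strictly plurisubharmonic exhaustions of $X'\cap\{p<R\}$. All their critical points lie in $\{p<R/2\}$. As $A$ ranges over a compact interval, their high sublevel sets give a Liouville homotopy.

The critical points of $l|_{X'}$ are the origin and the $\mu$ points of $\Gamma$ at which $f/l=a$. At the latter points, $\Gamma$ meets $X'$ transversely and $l\ne0$. They are therefore nondegenerate critical points of $|l|^2$, of index $n$.

For large $A$, the function $\psi_A$ has exactly one critical point near each of them, also of index $n$. Its other critical points lie near $X'\cap\{l=0\}=X_0\cap\{l=0\}$.

By curve selection on $X'$, there is a neighborhood of the origin, independent of $A$, in which the only critical point is the nondegenerate minimum at $0$. Near the rest of $X'\cap\{l=0\}$, the form $dp$ is nonzero on $\ker dl$. So there are no further critical points. ∎

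*Proof of Theorem B.* Start with the handles of Lemma 5.4. Their attaching spheres and belt spheres have dimension $n-1$ in a manifold of dimension $2n-1$. By general position, all the $n$-handles can be attached along disjoint Legendrian spheres in the boundary of the standard ball.

Take an analytic model $W$ with these handles. Its skeleton consists of the center of the ball and $\mu$ disjoint Lagrangian stable manifolds, each diffeomorphic to $\mathbb R^n$. Adding the center to any one of them gives its one-point compactification. So the skeleton is a bouquet of $\mu$ spheres. Use this $W$ in the proof of Theorem A. ∎

# 6. Examples

**Example 6.1.** For $f=y^3+x^4+x^3y$, the invariant spine at radius zero computed in [PS1] is the complete bipartite graph $K_{3,4}$. Theorem B gives a metric for which the spine in every actual Milnor fiber is a bouquet of six circles.

**Example 6.2.** Let $f$ be homogeneous of degree $d\ge3$, with an isolated singularity. For any constant Hermitian metric, the group of $d$-th roots of unity preserves the flow and acts freely on $S_t$. Since $\mu\ge2$, every homeomorphism of a bouquet of $\mu$ spheres fixes the common point. So no constant metric satisfies the conclusion of Theorem B.

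**Example 6.3.** Let $f=xy$, whose Milnor fiber is an annulus. On $[-4,4]\times\mathbb R/2\pi\mathbb Z$, with coordinates $(u,v)$, consider
$$Y=\big(u-g(u)\cos v\big)\,\partial_u+\big(h(u)+g'(u)\sin v\big)\,\partial_v .$$
Here $h$ is supported in $(-1,1)$ and equals $1$ near $0$, while $g$ is supported in $(1,3)$ and $g(2)=2$.

The field $Y$ has divergence $1$ and points outwards along the boundary, so it is a Liouville field. Any two Liouville forms on an oriented annulus are joined by their linear homotopy. Hence Theorem C applies to its skeleton $L$.

The set $L$ contains the circle $\{u=0\}$. It also contains the trajectory through $(1,0)$, which stays below $u=2$ in forward time and spirals onto the circle in backward time. Moreover, $L$ has area zero, since it is compact and invariant under an area-expanding flow.

Near a point of the circle, $L$ is thus the product of an interval with a totally disconnected set that accumulates at that point. So even the node has an admissible metric none of whose spines is locally connected.
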